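\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\xb}{\mathbf{x}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\forb}{\operatorname{Forb}}
\newcommand{\ed}{\mathit{ed}}

\title[Edit distance from $K_{2,t}$-free graphs]{A short computation of the
edit distance\\ from $K_{2,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edit distance function of a hereditary property records how many edge
changes may be needed to give that property to a large graph of density $p$.
Martin and McKay computed this function for the properties of having no induced
$K_{2,3}$ and no induced $K_{2,4}$. We give a short proof of both theorems,
assuming only the general formula for the function in terms of colored
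regularity graphs. The lower bounds come from one counting inequality, from
which the vertex weights can be eliminated so that only an integer degree
remains.

The same inequality recovers the exact results of Martin and McKay for
$t\geq 5$. It also shows that a strongly regular graph with $\lambda=t-3$ and
$\mu=t-1$ determines the function for $K_{2,t}$ on a whole interval.
\end{abstract}

\maketitle

\section{Introduction}

Axenovich, K\'ezdy and Martin \cite{AKM} and Alon and Stav \cite{AS} asked how
far a graph can be from a hereditary property. Balogh and Martin \cite{BM}
refined the question by fixing the edge density, and expressed the answer as an
infimum of quadratic programs. Marchant and Thomason \cite{MT} developed a
structure theory for these programs. For the property of having no induced
$K_{2,t}$, they settled the case $t=2$ and all densities $p\geq 1/2$.

Martin and McKay \cite{MM} then settled $t=3$ and $t=4$ at every density. The
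second case is the difficult one, and part of its answer comes from the
generalized quadrangle ${\rm GQ}(2,2)$. We know of no proof of that case other
than theirs. They also report an independent proof for $t=3$ by Marchant. In
this paper, we
\begin{itemize}
\item Prove the theorems for $t=3$ and $t=4$ from a single inequality, without
the structure theory of \cite{MT} or any lemma of \cite{MM}.
\item Deduce from that inequality the exact values found in \cite{MM} for
$t\geq5$, some of them on longer intervals.
\end{itemize}

\subsection{Definitions}

A \textbf{hereditary property} is a class of graphs closed under isomorphism and
under taking induced subgraphs. An example is $\forb(H)$, the class of graphs
with no induced copy of $H$. Let $\dist(G,\Hmc)$ be the least number of edge
insertions and deletions that turn $G$ into a member of $\Hmc$.

\begin{defn}[Balogh--Martin \cite{BM}]
The \textbf{edit distance function} of $\Hmc$ is
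\[
\ed_\Hmc(p)=\lim_{n\to\infty}\tbinom n2^{-1}
\max\left\{\dist(G,\Hmc): |V(G)|=n,\ |E(G)|=\lfloor p\tbinom n2\rfloor\right\}.
\]
Its maximum over $[0,1]$ is $d^*_\Hmc$, and $p^*_\Hmc$ is the point or set of
points where the maximum is attained.
\end{defn}

We abbreviate $\ed_{\forb(K_{2,t})}$ to $\ed_t$ and always assume $t\geq3$.

\subsection{Results}

Our main purpose is to prove the following two theorems.

\begin{thm}[Martin--McKay \cite{MM}]\label{thm:three}
For all $p\in[0,1]$, $\ed_3(p)=\min\{p(1-p),\frac{1-p}{2}\}$. In particular,
$p^*=\frac12$ and $d^*=\frac14$.
\end{thm}

\begin{thm}[Martin--McKay \cite{MM}]\label{thm:four}
For all $p\in[0,1]$, $\ed_4(p)=\min\{p(1-p),\frac{1+7p}{15},\frac{1-p}{3}\}$. In
particular, $p^*=\frac13$ and $d^*=\frac29$.
\end{thm}

Little extra work is needed for larger $t$. Recall that a graph is
$(k,d,\lambda,\mu)$-strongly regular if it is $d$-regular of order $k$ and two
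distinct vertices have $\lambda$ common neighbors when adjacent and $\mu$
otherwise.

\begin{thm}\label{thm:large}
Let $t\geq5$, and for integers $m\geq t-1$ put $p_m=\frac{2m}{m^2+3m-t+1}$.
\begin{enumerate}
\item If $p\geq\frac{2}{t+1}$, then $\ed_t(p)=\frac{1-p}{t-1}$.
\item If there is a $(k,d,t-3,t-1)$-strongly regular graph with $d\geq t-1$,
then $\ed_t(p)=\frac{1+(k-d-2)p}{k}$ for $p\in[p_{d+1},p_d]$.
\item If $t$ is odd, then $d^*=\frac1{t+1}$ and
$p^*\supseteq\big[\frac{2t}{(t+1)^2},\frac2{t+1}\big]$.
\end{enumerate}
\end{thm}

Martin and McKay proved (1). They proved (2) at one value of $p$, and (3) with
the larger left endpoint $\frac{2t-1}{t(t+1)}$.

\subsection{CRGs and Background}

\begin{defn}[Alon--Stav \cite{AS}]
A \textbf{colored regularity graph (CRG)} is a complete graph in which each
vertex is white or black and each edge is white, gray or black. An
\textbf{embedding} of a graph $H$ in a CRG $K$ is a map $V(H)\to V(K)$, not
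necessarily injective, that takes each edge of $H$ to a black vertex or to a
black or gray edge, and each nonedge to a white vertex or to a white or gray
edge.
\end{defn}

Let $\Kmc_t$ be the set of CRGs in which $K_{2,t}$ does not embed. The symmetric
matrix $M_K(p)$ has a diagonal entry for each vertex of $K$ and off-diagonal
entries for the edges. An entry is $p$, $0$ or $1-p$ according as the color is
white, gray or black. Put
\[
g_K(p)=\min\{\xb^TM_K(p)\xb:\ \xb\geq\mathbf 0,\ \xb^T\mathbf 1=1\}.
\]
The only result that we quote is the general formula of Balogh and Martin,
specialized to $\forb(K_{2,t})$. (At $p=0$ and $p=1$ both sides are zero.)

\begin{thm}[Balogh--Martin {\cite[Theorem 11]{BM}}]\label{thm:BM}
For $p\in[0,1]$, $\ed_t(p)=\inf\{g_K(p):K\in\Kmc_t\}$.
\end{thm}

Thus $\ed_t$ is an infimum of affine functions of $p$, and so it is concave.

\subsection{Relation to the earlier proof}

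Several ingredients are borrowed, although all are proved here. Passing to an
optimal vector of least support goes back to Motzkin and Straus \cite{MS} and
Sidorenko \cite{Sid}. Lemma~\ref{lem:adm} and the reduction to black vertices
are due to Marchant and Thomason \cite{MT}, and equation~\eqref{eq:balance}
appears in Martin \cite{Mar}. From \cite{MM} we take the strongly regular
constructions, the use of concavity, the count of paths from a heaviest vertex,
and the observations on triangles and on parity in Cases 1 and 2 of
Section~\ref{sec:four}.

The simplification is in how the count is used. In \cite{MM} it becomes a
quadratic inequality for the largest vertex weight. For $t=4$ and $p<1/5$, an
expression with radicals is minimized to show that this weight is at least
$1/25$, and five cases are then distinguished by weight and degree. The range
$1/3<p<1/2$ takes five more cases. (See Appendix B of the extended version.)

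We scale the largest weight to $1$. The count then takes the form $A<Br$ with
$A\geq0$, where one parameter $r>0$ carries all dependence on the weights. So
$r$ may be replaced by its trivial upper bound in terms of the degree. A
substitution of this kind is made in \cite{MM} for a few individual degrees; the
point is that it works for all degrees at once. No estimate of the largest
weight and no division into ranges of weights is needed, and $t=4$ reduces to
three cases of a few lines each.

\subsection{Organization}

Section~\ref{sec:prelim} gives the constructions and the counting inequality.
Theorems \ref{thm:three}, \ref{thm:four} and \ref{thm:large} are proved in
Sections \ref{sec:three}, \ref{sec:four} and \ref{sec:large}, which are
independent of one another. Section~\ref{sec:concl} contains closing remarks.

\section{Preliminary results and observations}\label{sec:prelim}

For a graph $G$, let $K(G)$ be the CRG on $V(G)$ in which all vertices are
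black, the edges of $G$ are gray and all other edges are white. Call $G$
\textbf{$t$-admissible} if two distinct vertices have at most $t-3$ common
neighbors when adjacent and at most $t-1$ otherwise.

\begin{lem}\label{lem:adm}
$K(G)\in\Kmc_t$ if and only if $G$ is $t$-admissible.
\end{lem}

\begin{proof}
A map from $K_{2,t}$ to $K(G)$ is an embedding exactly when it is injective on
each of the two classes and takes the ends of each edge to equal or adjacent
vertices of $G$. Such a map exists if and only if the closed neighborhoods of
two distinct vertices share at least $t$ vertices.
\end{proof}

\begin{lem}\label{lem:upper}
If there is a $t$-admissible $d$-regular graph on $k$ vertices, then
$\ed_t(p)\leq\frac{1+(k-d-2)p}{k}$. Also,
$\ed_t(p)\leq\min\{p(1-p),\frac{1-p}{t-1}\}$.
\end{lem}

\begin{proof}
For such a graph $G$, each row of $M_{K(G)}(p)$ sums to $(1-p)+(k-1-d)p$, so the
uniform vector gives the first bound. Taking $G=K_{t-1}$ gives
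$\frac{1-p}{t-1}$. Finally, $K_{2,t}$ cannot be split into a clique and an
independent set, so a black and a white vertex joined by a gray edge form a
member of $\Kmc_t$. The respective weights $p$ and $1-p$ give the value
$p(1-p)$.
\end{proof}

For lower bounds, only CRGs with $g_K(p)<p(1-p)$ matter. We write $N(u)$ for the
open neighborhood of $u$, and $\xb(S)$ for the total weight of a set $S$.

\begin{lem}\label{lem:reduce}
Let $0<p\leq1/2$ and $s=1/p$, and let $K\in\Kmc_t$ have $g=g_K(p)<p(1-p)$. Then
there is a $t$-admissible graph $G$ with positive vertex weights $\xb$ of sum
$1$ such that
\begin{equation}\label{eq:balance}
\xb(N(u))=1-g/p+(s-2)\,\xb(u)\qquad\text{for all }u\in V(G).
\end{equation}
\end{lem}

\begin{proof}
Choose an optimal vector $\xb$ of least support, and delete from $K$ the
vertices of weight zero. Write $M=M_K(p)$. The minimum is now attained at a
positive vector, so $M\xb=g\mathbf 1$ by Lagrange multipliers.

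If an edge $uw$ were black, moving all the weight of $w$ to $u$ would change
$\xb^TM\xb$ by $\xb(w)^2\big(M_{uu}+M_{ww}-2(1-p)\big)\leq0$ and would shrink
the support. So no edge is black.

Suppose that a vertex $w$ is white. It cannot have two gray neighbors, or a gray
neighbor that is white: we could embed $K_{2,t}$ by sending the class of size
$t$ to $w$ and the other class to those neighbors or that neighbor. So $w$ has
at most one gray neighbor, which is black. Let $\xi$ be its weight, with $\xi=0$
if there is none. The equation $M\xb=g\mathbf 1$ gives $g=p(1-\xi)$ and
$g\geq(1-p)\xi$. Hence $g=(1-p)g+pg\geq p(1-p)$, a contradiction.

Therefore $K=K(G)$ for a graph $G$, which is $t$-admissible by
Lemma~\ref{lem:adm}. Row $u$ of $M\xb=g\mathbf 1$ reads
$(1-p)\xb(u)+p\big(1-\xb(u)-\xb(N(u))\big)=g$, and this is \eqref{eq:balance}.
\end{proof}

In the setting of Lemma~\ref{lem:reduce}, fix a vertex $v$ of largest weight and
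rescale the weights to $z=\xb/\xb(v)$. Thus $z(v)=1$ and no weight exceeds $1$.
We use the following notation from now on:
\begin{itemize}
\item $Z=z(V(G))$ is the total weight,
\item $d=|N(v)|$ and $D=z(N(v))$, so that $D\leq d$,
\item $r=D-s+1$, and
\item $\tau=\sum_{u\in N(v)}|N(u)\cap N(v)|\,z(u)$, so that $\tau\leq(t-3)D$.
\end{itemize}

\begin{lem}\label{lem:key}
With this notation, $g=p\big(1-\frac{1+r}{Z}\big)$ and
\begin{equation}\label{eq:count}
dr+(s-2)D\leq\tau+(t-1)(Z-1-D).
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
(s-1)(s-2)-\tau<\big((t-2)(s-1)+1-d\big)\,r
\qquad\text{and}\qquad 0<r\leq d-s+1 .
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{eq:balance} by $Z$ gives $z(N(u))=Z(1-g/p)+(s-2)z(u)$. At
$u=v$ this says $Z(1-g/p)=1+r$, which is the formula for $g$. Consequently
\[
z(N(u)\setminus\{v\})=r+(s-2)z(u)\qquad\text{for }u\in N(v).
\]
Sum over $u\in N(v)$. The right side gives $dr+(s-2)D$. On the left, each
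$w\neq v$ is counted $|N(w)\cap N(v)|$ times. The neighbors of $v$ contribute
$\tau$. The other vertices have total weight $Z-1-D$ and are counted at most
$t-1$ times each. This proves \eqref{eq:count}.

The hypothesis $g<p(1-p)$ says that $Z<s(1+r)$. Since $1+D=r+s$, we get
\[
0\leq Z-1-D<(s-1)r .
\]
So $r>0$, while $r\leq d-s+1$ restates $D\leq d$. Substituting the last display
and $D=r+s-1$ in \eqref{eq:count} gives the first inequality of \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

The upper bound is in Lemma~\ref{lem:upper}. Suppose that $\ed_3(p)<p(1-p)$ for
some $p\in(0,1/2]$. By Theorem~\ref{thm:BM}, Lemma~\ref{lem:key} applies. Here
$\tau=0$, so
\[
0\leq(s-1)(s-2)<(s-d)\,r .
\]
Thus $d<s$, and so $r\leq d-s+1<1\leq s-1$. Also $d>s-1\geq1$, so $d\geq2$ and
$s-d\leq s-2$. Hence $(s-d)r\leq(s-2)(s-1)$, a contradiction.

Therefore $\ed_3(p)=p(1-p)$ on $[0,1/2]$. On $[1/2,1]$, concavity bounds $\ed_3$
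below by the chord from $(1/2,1/4)$ to $(1,0)$, which is $\frac{1-p}{2}$. The
values of $p^*$ and $d^*$ follow. \qed

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

\subsection{Upper bounds}

Take the $15$ two-element subsets of a six-element set, and join two of them
when they are disjoint. This is the graph of ${\rm GQ}(2,2)$. It is $6$-regular,
adjacent vertices have one common neighbor, and nonadjacent vertices have three.
Lemma~\ref{lem:upper} now gives all three upper bounds.

\subsection{Lower bounds}

It suffices to prove that $\ed_4(p)\geq p(1-p)$ for $0<p\leq1/5$ and for
$p=1/3$. Indeed, concavity then bounds $\ed_4$ below by the chords joining
$(1/5,4/25)$, $(1/3,2/9)$ and $(1,0)$, and these are $\frac{1+7p}{15}$ and
$\frac{1-p}{3}$.

Suppose that $\ed_4(p)<p(1-p)$, where $s=1/p$ is $3$ or at least $5$. By
Theorem~\ref{thm:BM} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:four}
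(s-1)(s-2)-\tau<(2s-1-d)\,r,\qquad 0<r\leq d-s+1 .
\end{equation}
Each edge of $G$ lies in at most one triangle. So the edges inside $N(v)$ form a
matching, and $\tau$ is the weight of the vertices that it covers. In each case
below we reach an inequality $A<Br$ with $A\geq0$. This forces $B>0$, and hence
$A<B(d-s+1)$.

\medskip
\noindent\textbf{Case 1:} $s=3$.

Suppose that $G$ has a triangle $T$. A vertex of $T$ has two neighbors in $T$,
and any other vertex has at most one. Summing \eqref{eq:balance} over $T$ gives
$3(1-3g)+\xb(T)\leq1+\xb(T)$, contrary to $g<2/9$. So $\tau=0$, and
\eqref{eq:four} yields $2<(5-d)(d-2)$. That is, $(d-3)(d-4)<0$, which no integer
satisfies.

\medskip
\noindent\textbf{Case 2:} $s\geq5$ and $d\leq7$.

The matching covers at most six vertices, so $\tau\leq6$, and \eqref{eq:four}
yields $(s-1)(s-2)-6<(2s-1-d)(d-s+1)$. Rearranging,
\[
d^2+2d-3<3s(d+2-s)\leq15(d-3),
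\]
where the last step holds because $s(d+2-s)$ decreases for $s\geq5$. That is,
$(d-6)(d-7)<0$, which no integer satisfies.

\medskip
\noindent\textbf{Case 3:} $s\geq5$ and $d\geq8$.

Using $\tau\leq D=r+s-1$ in \eqref{eq:four} gives $(s-1)(s-3)<(2s-d)r$, and so
$(s-1)(s-3)<(2s-d)(d-s+1)$. Rearranging,
\[
d^2+d+3<3s(d+2-s)\leq\tfrac34(d+2)^2 .
\]
That is, $d(d-8)<0$, a contradiction.

\medskip
This proves the formula for $\ed_4$. It increases strictly up to $p=1/3$ and
then decreases strictly, so $p^*=1/3$ and $d^*=2/9$. \qed

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

Let $t\geq5$, let $m\geq t-1$ be an integer, and put
$s=1/p_m=\frac{m+3}{2}-\frac{t-1}{2m}$. Then $2\leq m/2\leq s\leq m$. Expanding
shows that, for every real $y$,
\begin{equation}\label{eq:id}
y^2+y+t-1-2m(y+2-s)=(y-m)(y-m+1).
\end{equation}

\begin{lem}\label{lem:points}
$\ed_t(p_m)\geq p_m\big(1-\frac{t-1}{2m}\big)$.
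\end{lem}

\begin{proof}
Suppose that $g_K(p_m)$ is less than this for some $K\in\Kmc_t$. Since
$p_m\leq\frac2m\leq\frac{t-1}{2m}$, Lemma~\ref{lem:key} applies. Its formula for
$g$ gives
\[
(t-1)Z<2m(1+r)=2m(D+2-s).
\]
On the other hand, \eqref{eq:count} with $\tau\leq(t-3)D$ gives
\begin{equation}\label{eq:order}
(t-1)Z\geq dr+sD+t-1=D^2+D+t-1+(d-D)r .
\end{equation}
By \eqref{eq:id}, these imply $(D-m)(D-m+1)+(d-D)r<0$. The second term is
nonnegative, so $m-1<D<m$. But then $d\geq m$ and $r=D-s+1\geq D-m+1$. Hence
$(d-D)r\geq(m-D)(D-m+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
(1) With $m=t-1$, Lemma~\ref{lem:points} says that
$\ed_t(\frac2{t+1})\geq\frac1{t+1}$. The chord from
$(\frac2{t+1},\frac1{t+1})$ to $(1,0)$ is $\frac{1-p}{t-1}$, which is also an
upper bound by Lemma~\ref{lem:upper}.

(2) Counting paths of length two from a vertex of the strongly regular graph
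gives $d(d-t+2)=(t-1)(k-d-1)$, that is, $(t-1)k=d^2+d+t-1$. For $m\in\{d,d+1\}$,
identity \eqref{eq:id} at $y=d$ therefore reads $(t-1)k=2m(d+2-1/p_m)$. Hence
\[
\frac{1+(k-d-2)p_m}{k}=p_m\Big(1-\frac{t-1}{2m}\Big).
\]
So the linear upper bound of Lemma~\ref{lem:upper} is attained at $p_{d+1}$ and
at $p_d$. By concavity it is attained between them.

(3) The complement of a perfect matching on $t+1$ vertices is
$(t+1,t-1,t-3,t-1)$-strongly regular. It gives $\ed_t(p)\leq\frac1{t+1}$ for all
$p$. By (2), equality holds from $p_t=\frac{2t}{(t+1)^2}$ to
$p_{t-1}=\frac2{t+1}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{itemize}
\item As an example of Theorem~\ref{thm:large}(2), the $(40,12,2,4)$-strongly
regular graph used in \cite{MM} gives $\ed_5(p)=\frac{1+26p}{40}$ for
$\frac{13}{102}\leq p\leq\frac3{22}$. We do not determine the whole function for
any $t\geq5$.

\item Inequality \eqref{eq:order} holds whenever $t\geq3$, $p\leq1/2$,
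$K\in\Kmc_t$ and $g_K(p)<p(1-p)$. Discard its last term and put $c=1+r$. Then
$(t-1)Z\geq c^2+(2s-3)c+s^2-3s+t+1$. Dividing by $c$ and applying the inequality
of arithmetic and geometric means gives
\[
g_K(p)\geq p-\frac{(t-1)p^2}{2-3p+2\sqrt{1-3p+(t+1)p^2}} .
\]
For such $K$, this is the general lower bound of \cite{MM} in a different form.
The longer intervals in Theorem~\ref{thm:large} come from keeping the term
$(d-D)r$, which makes use of the fact that $d$ is an integer.
\end{itemize}

\end{document}
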